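\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\eqM}{\overset{M}{=}}
\def\BC{\mathbb C}
\def\BZ{\mathbb Z}
\def\BJ{\mathbb J}
\def\CA{\mathcal A}
\def\CR{\mathcal R}
\def\CT{\mathcal T}
\def\ve{\varepsilon}

\begin{document}

\title[AJ conjecture]{A short proof of the AJ conjecture\\ for cables of twist knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tran's theorem on the AJ conjecture for $(r,2)$-cables of
twist knots. It rests on the observation that a recurrence relation satisfied by the
colored Jones function at all odd colors is satisfied at all colors. In a supplement we
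extend the theorem to all odd $r$ with $|r|\ge 3$.
\end{abstract}

\thanks{2020 {\em Mathematics Subject Classification:} Primary 57K14. Secondary 57K31.}

\maketitle

\section{Introduction}

\subsection{The colored Jones function}
Let $K\subset S^3$ be a knot with framing $0$. We write $J_K(n)\in\BZ[t^{\pm1}]$ for its
Jones polynomial colored by the $n$-dimensional simple $sl_2(\BC)$-module. Our
conventions are those of \cite{Le06,Tr-twist}. Thus $J_K(1)=1$, the unknot has the value
$[n]=(t^{2n}-t^{-2n})/(t^2-t^{-2})$, and $J_K$ is extended to an odd function on $\BZ$.

\subsection{The recurrence polynomial}
Put $\CR=\BC[t^{\pm1}]$. The quantum torus
$$\CT=\CR\langle L^{\pm1},M^{\pm1}\rangle/(LM-t^2ML)$$
acts on functions $f:\BZ\to\CR$ by $(Lf)(n)=f(n+1)$ and $(Mf)(n)=t^{2n}f(n)$. We write its
elements as $P(L,M)=\sum_j a_j(t,M)L^j$, and we make all substitutions in this normal
form. Let $\CT_+$ be the subring of elements with no negative power of $L$.

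The annihilator $\CA_K\subset\CT$ of $J_K$ is a non-zero left ideal \cite{GL}. If we allow
coefficients in the field $\BC(t,M)$, then division with remainder is available and the
ideal becomes principal. Its generator is the \emph{recurrence polynomial} $\alpha_K$.
This is the non-zero element of $\CA_K\cap\CT_+$ of least $L$-degree, normalized to have
co-prime coefficients in $\CR[M]$; see \cite{Ga04,Le06}.

Setting $t=-1$ defines a ring homomorphism $\ve:\CT\to\BC[L^{\pm1},M^{\pm1}]$. Since the
coefficients of $\alpha_K$ are co-prime, $\ve(\alpha_K)\neq0$.

\subsection{The AJ conjecture}
Let $A_K(L,M)$ be the A-polynomial of \cite{CCGLS}, taken without repeated factors and
with the abelian factor $L-1$ included. The notation $f\eqM g$ means that $f/g$ is a
non-zero element of $\BC(M)$. Garoufalidis \cite{Ga04} proposed the following.

\begin{conjecture}[AJ conjecture]
$\ve(\alpha_K)\eqM A_K$.
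\end{conjecture}

Known cases include torus knots \cite{Hi,Tr-torus}, twist knots and many other two-bridge
knots \cite{Le06,LT}, and many cables of these knots
\cite{RZ,Ru,Tr-eight,Tr-twist,Dr,Tr-cable}. Recent preprints report that the statement
fails for certain connected sums \cite{Zh} and Whitehead doubles \cite{LLS}.

\subsection{Main result}
For an odd integer $r$, the cable $K^{(r,2)}$ is the curve on the boundary of a tubular
neighborhood of $K$ that represents $r$ meridians plus two longitudes. We give it
framing $0$.

For $m\ne0$ let $K_m$ be the twist knot with $m$ full twists, indexed so that $m=-1$ gives
a trefoil and $m=1$ the figure eight knot. We fix its chirality as in
\cite[Sec.~4]{Tr-twist}: its reduced alternating diagram has $k_+$ positive and $k_-$
negative crossings, where
\begin{equation}\label{crossings}
(k_+,k_-)=\begin{cases}(2m,\,2)&\text{if }m>0,\\ (1-2m,\,0)&\text{if }m<0.\end{cases}
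\end{equation}
Our purpose is to simplify the proof of the following theorem.

\begin{thm}[Tran \cite{Tr-twist}]\label{main}
Let $r$ be odd. Assume that $(r+8)(r-8m)>0$ if $m>0$, and that $r(r+8m-4)>0$ if $m<0$.
Then $K_m^{(r,2)}$ satisfies the AJ conjecture.
\end{thm}

The cabling formula leads to the subsequence $J_K(2n+1)$, and the main difficulty is to
find the value at $t=-1$ of its minimal recurrence. In \cite{Tr-twist,Tr-cable} a
recurrence is built from the action of $L^2$ on the localized skein module of the knot
complement. The work closest to ours is that of Druivenga \cite{Dr}, which extends a
computation of Ruppe \cite{Ru}. It starts, as we do, from the AJ conjecture for the
companion knot. It then eliminates the even colors by Cramer's rule, assuming that a
certain determinant is non-zero. To prove minimality, all of
\cite{Tr-twist,Dr,Tr-cable} show that a resultant is irreducible, and then use results of
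\cite{Tr-eight} that rest on the Melvin--Morton--Rozansky theorem and on the breadth of
$J_K(2n+1)$.

We argue in the opposite direction, and show that every recurrence of the subsequence
comes from recurrences of $J_K$ that are even in $L$. At $t=-1$ such a recurrence is
divisible by $A_K(L,M)$, and so also by $A_K(-L,M)$. A dimension count leaves no room for
another factor. This replaces both the construction and the minimality argument just
described. Apart from \eqref{crossings}, the only facts we use about twist knots are L\^e's
theorem for the knots themselves \cite{Le06}, which was proved by skein theory, and the
description of their A-polynomials by Hoste and Shanahan \cite{HS}.

\subsection{Plan of the paper}
Section \ref{odd} compares the recurrences of $J_K(2n+1)$ with those of $J_K(n)$.
Section \ref{cable} splits off a first order factor from the recurrence polynomial of a
cable. Theorem \ref{main} is proved in Section \ref{twist}. Section \ref{more} is a
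supplement, not used in that proof, which treats all odd $r$ with $|r|\ge3$.

\section{Recurrence relations for odd colors}\label{odd}

Let $K$ be any knot, and put $\BJ_K(n)=J_K(2n+1)$. For $P\in\CT$ we have
\begin{equation}\label{sub}
\big(P(L^2,M)J_K\big)(2n+1)=\big(P(L,t^2M^2)\BJ_K\big)(n),
\end{equation}
since for $P=M^kL^l$ both sides equal $t^{2k(2n+1)}J_K(2n+2l+1)$. We use two standard
facts.
\begin{itemize}
\item[(J1)] When $t=e^h$, the coefficient of each power of $h$ in $J_K(n)$ is an odd
polynomial in $n$ \cite{MM}. As $J_K$ is odd, this is valid for all $n\in\BZ$.
\item[(J2)] $J_K(n)\in\BZ[t^{\pm4}]$ when $n$ is odd \cite{Le00}.
\end{itemize}

\begin{lemma}\label{rigid}
Let $f$ be $J_K$ or $\BJ_K$, and let $P\in\CT$. If $(Pf)(n)=0$ for infinitely many $n$, then
$Pf=0$.
\end{lemma}

\begin{proof}
Put $t=e^h$. Then $(Pf)(n)$ is a linear combination of terms $e^{(a+2bn)h}f(n+c)$ with
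$a,b,c\in\BZ$. By (J1), the coefficient of each power of $h$ in $(Pf)(n)$ is a polynomial
in $n$. This polynomial has infinitely many roots, so it is zero.
\end{proof}

Separating even and odd powers of $M$, we can write any $Q\in\CT_+$ as
\begin{equation}\label{split}
Q=Q_0(L,t^2M^2)+M\,Q_1(L,t^2M^2),\qquad Q_0,Q_1\in\CT_+.
\end{equation}

\begin{proposition}\label{lift}
If $Q\BJ_K=0$, then $Q_0(L^2,M)$ and $Q_1(L^2,M)$ belong to $\CA_K$.
\end{proposition}

\begin{proof}
Write $Q=\sum_j a_j(t,M)L^j$ and let $i=\sqrt{-1}$. By (J2), the substitution
$t\mapsto it$ fixes every value of $\BJ_K$. Applying it to $(Q\BJ_K)(n)=0$ gives
$$\sum_j a_j\big(it,(-1)^nt^{2n}\big)\,\BJ_K(n+j)=0 .$$
Apply Lemma \ref{rigid} once to the even $n$ and once to the odd $n$. It shows that both
substitutions $(t,M)\mapsto(it,M)$ and $(t,M)\mapsto(it,-M)$ preserve the annihilator of
$\BJ_K$. Composing the cube of the first with the second, we see that $M\mapsto-M$
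preserves it too.

Hence each summand in \eqref{split} annihilates $\BJ_K$. By \eqref{sub}, the functions
$Q_j(L^2,M)J_K$, $j=0,1$, vanish at all odd integers. By Lemma \ref{rigid} they are zero.
\end{proof}

\section{Recurrence polynomials of cable knots}\label{cable}

Let $r$ be odd and $C=K^{(r,2)}$. In our conventions Morton's cabling formula \cite{Mo}
reads
$$J_C(n)=t^{-2r(n^2-1)}\sum_{j=1}^n(-1)^{n-j}\,t^{2rj(j-1)}J_K(2j-1),\qquad n\ge0;$$
see \cite[Sec.~2]{Tr-eight}. Splitting off the last term gives
\begin{equation}\label{step}
J_C(n+1)=-t^{-2r(2n+1)}J_C(n)+t^{-2rn}\BJ_K(n).
\end{equation}
Since $J_C$ and $J_K$ are odd, the equations \eqref{step} for $n$ and for $-n-1$ are
equivalent. So \eqref{step} holds on all of $\BZ$, and as in \cite{RZ,Tr-eight} we write
it as
\begin{equation}\label{B}
BJ_C=\BJ_K,\qquad\text{where } B=M^rL+t^{-2r}M^{-r}.
\end{equation}

The next proposition, and the idea of comparing degrees, are taken from
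\cite[Sec.~3]{Tr-twist}, where the diagram is assumed adequate. We give a full proof,
which needs only bounds on the degrees. Let $d_+$ and $d_-$ denote the highest and lowest
degree in $t$.

\begin{proposition}\label{factor}
Let $K$ be a non-trivial knot having a diagram with $k_+$ positive and $k_-$ negative
crossings. If $r>4k_+$ or $r<-4k_-$, then $\alpha_C=QB$ for some $Q\in\CT_+$ with
$Q\BJ_K=0$.
\end{proposition}

\begin{proof}
Let $k=k_++k_-$ and $w=k_+-k_-$, and let $s_\pm$ count the circles in the all-positive and
all-negative smoothings. For $n>0$ the usual Kauffman bracket estimate
\cite[Prop.~2.1(a)]{Le06}, corrected to framing $0$, is
$$\pm d_\pm[J_K(n)]\le k(n-1)^2+2(n-1)s_\pm\mp w(n^2-1).$$
The state surface of either smoothing is a connected surface with boundary $K$ and Euler
characteristic $s_\pm-k$. It is not a disk, so $s_\pm\le k$. The right side above is thus
at most $2k_\mp(n^2-1)$, and therefore
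\begin{equation}\label{bounds}
d_-[\BJ_K(n)]\ge-8k_+n(n+1),\qquad d_+[\BJ_K(n)]\le 8k_-n(n+1)\qquad(n\ge0).
\end{equation}

Suppose that $r>4k_+$. We claim that $d_-[J_C(n)]=-2r(n^2-1)$ for $n\ge1$. This is clear
for $n=1$. If it holds for $n$, then the first term on the right of \eqref{step} has
lowest degree $-2rn(n+2)$. The second has lowest degree at least $-2rn-8k_+n(n+1)$, which
is larger. This proves the claim.

The leading coefficient of $B$ is a unit, so $\alpha_C=QB+a$ with $Q\in\CT_+$ and
$a\in\CR[M^{\pm1}]$. By \eqref{B},
\begin{equation}\label{remainder}
aJ_C=-Q\BJ_K .
\end{equation}
If $a\ne0$, then as $n\to\infty$ the left side has lowest degree $-2rn^2+O(n)$. By
\eqref{bounds}, the right side has lowest degree at least $-8k_+n^2+O(n)$. This
contradicts $r>4k_+$. Hence $a=0$ and $Q\BJ_K=0$.

For $r<-4k_-$, replace $d_-$ by $d_+$ and $k_+$ by $-k_-$, and reverse the inequalities.
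\end{proof}

\section{Proof of Theorem \ref{main}}\label{twist}

Let $K$ be a non-trivial twist knot, let $r$ be odd, and let $C=K^{(r,2)}$. Put $A=A_K$ and
$d=\deg_LA$. Divisibility is understood in $\BC(M)[L]$.

\subsection{The A-polynomial}
Define a polynomial $N$, of $L$-degree $d$, by
$$N(L^2,M)=A(L,M)\,A(-L,M).$$

\begin{lemma}\label{Apoly}
{\rm(i)} The polynomials $A(L,M)$ and $A(-L,M)$ are co-prime.

{\rm(ii)} $A_C\eqM N(L,M^2)\,(L+M^{-2r})$.
\end{lemma}

\begin{proof}
(i) By \cite{HS}, the polynomial $A'=A/(L-1)$ is irreducible, and its Newton polygon has
vertices given by monomials $M^a$ and $LM^b$ with $a\ne b$. So no two of the irreducible
polynomials $L-1$, $L+1$, $A'(L,M)$, $A'(-L,M)$ are proportional.

(ii) The cabling formula of Ni and Zhang \cite[Sec.~2]{NZ} says that, up to a factor in
$M$, one obtains $A_C$ by deleting repeated factors from
$$(L-1)\operatorname{Res}_\lambda\big(A'(\lambda,M^2),\lambda^2-L\big)(L+M^{-2r})
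=\pm N(L,M^2)(L+M^{-2r}).$$
We check that no root in $L$ is repeated. By the proof of (i), $N(L^2,M)$ has simple
roots, and hence so do $N(L,M)$ and $N(L,M^2)$. If $N(-M^{-2r},M^2)=0$, then
$A(\lambda,M^2)=0$ for one of the two values $\lambda=\pm iM^{-r}$. As $r$ is odd,
replacing $M$ by $-M$ shows that this holds for both values, contrary to (i).
\end{proof}

\subsection{The recurrence polynomial}
L\^e \cite[Thm.~1 and its corollary]{Le06} proved that every twist knot satisfies
\begin{equation}\label{Le}
\ve(\alpha_K)\eqM A\qquad\text{and}\qquad\deg_L\alpha_K=d.
\end{equation}

\begin{lemma}\label{upper}
We have $\deg_L\alpha_C\le d+1$.
\end{lemma}

\begin{proof}
Divide $1,L^2,\dots,L^{2d}$ on the right by $\alpha_K$. The $d+1$ remainders have
$L$-degree less than $d$, so they are linearly dependent over $\BC(t,M)$. Clearing
denominators, we get a non-zero $P\in\CT_+$ with $\deg_LP\le d$ and $P(L^2,M)\in\CA_K$. By
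\eqref{sub} and \eqref{B}, the operator $P(L,t^2M^2)B$ annihilates $J_C$.
\end{proof}

\begin{proposition}\label{lower}
If $Q\in\CT_+$ and $Q\BJ_K=0$, then $N(L,M^2)$ divides $\ve(Q)$.
\end{proposition}

\begin{proof}
We first recall why $A$ divides $\ve(P)$ for every $P\in\CA_K\cap\CT_+$
(cf.~\cite[Lem.~2.5]{Tr-torus}). Division by $\alpha_K$ gives $gP=\gamma\alpha_K$ with
$0\ne g\in\CR[M]$ and $\gamma\in\CT_+$. If $\ve(g)=0$, then $\ve(\gamma)=0$, and we cancel
the central factor $1+t$ from $g$ and $\gamma$. So we may assume that $\ve(g)\ne0$, and
the assertion follows from \eqref{Le}.

Now write $Q$ as in \eqref{split}, and put $q_j=\ve(Q_j)$. By Proposition \ref{lift},
$A(L,M)$ divides $q_j(L^2,M)$. The latter is even in $L$, so $A(-L,M)$ also divides it. By
Lemma \ref{Apoly}(i), the product $N(L^2,M)$ divides $q_j(L^2,M)$. The quotient is even in
$L$, so $N(L,M)$ divides $q_j(L,M)$. Hence $N(L,M^2)$ divides
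$\ve(Q)=q_0(L,M^2)+Mq_1(L,M^2)$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}\label{finish}
Let $K=K_m$. By \eqref{crossings}, the hypothesis on $r$ says that $r>4k_+$ or $r<-4k_-$.
Proposition \ref{factor} gives $\alpha_C=QB$ with $Q\BJ_K=0$. The polynomial $\ve(Q)$ is
non-zero because $\ve(\alpha_C)\ne0$, and its $L$-degree is at most $d$ by Lemma
\ref{upper}. By Proposition \ref{lower} it is divisible by $N(L,M^2)$, which has
$L$-degree $d$. Thus $\ve(Q)\eqM N(L,M^2)$, and Lemma \ref{Apoly}(ii) gives
$$\ve(\alpha_C)=\ve(Q)\,\ve(B)\eqM N(L,M^2)(L+M^{-2r})\eqM A_C .$$
Theorem \ref{main} is proved. \qed

\section{Other values of $r$}\label{more}

The bound on $r$ and the chirality of $K$ were used only to show that $a=0$ in
\eqref{remainder}. Rozansky's rationality theorem gives this in greater generality.

\begin{thm}\label{all}
The $(r,2)$-cable of a non-trivial twist knot of either chirality satisfies the AJ
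conjecture for every odd $r$ with $|r|\ge3$.
\end{thm}

In the normalization \eqref{crossings} the sign of the clasp changes with the sign of $m$.
If one prefers a positive clasp throughout, the knots with $m>0$ are replaced by their
mirror images. Theorem \ref{all} shows that Theorem \ref{main} holds in that convention
as well.

\begin{proof}
Let $I$ be the ideal of all $a\in\CR[M^{\pm1}]$ with $aJ_C\in\CT\BJ_K$. By
\eqref{remainder} and Subsection \ref{finish}, it suffices to prove that $I=0$. Suppose
not, and choose a non-zero $a\in I$ involving as few powers of $M$ as possible. We may
assume that $M^0$ is one of them. Applying $L$ to $aJ_C$ and using \eqref{B} shows that
$a(t,t^2M)\in I$. The difference $a(t,t^2M)-a(t,M)$ involves fewer powers of $M$, so it is
zero. Thus $a\in\CR$ is central. Write $aJ_C=P\BJ_K$ with $P\in\CT$ and apply $B$ to get
\begin{equation}\label{central}
a\,\BJ_K=BP\,\BJ_K .
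\end{equation}

Let $\Delta$ be the symmetric Alexander polynomial of $K$ with $\Delta(1)=1$, and put
$t=e^h$. Rozansky \cite{Ro} proved that for $n>0$, as power series in $h$,
$$(t^2-t^{-2})J_K(n)=\sum_{j\ge0}f_j(t^{2n})h^j,\qquad
f_j\in\BC[x^{\pm1},\Delta(x^2)^{-1}],\quad f_0=\frac{x-x^{-1}}{\Delta(x^2)} .$$
Let $E=\BC[M^{\pm1},\Delta(M^4)^{-1}]$. The ring $\CT$ acts on $E[[h]]$, with $L$ acting by
the substitution $M\mapsto e^{2h}M$. The series $F=\sum_jf_j(e^{2h}M^2)h^j\in E[[h]]$
becomes $(t^2-t^{-2})\BJ_K(n)$ at $M=e^{2nh}$. An element of $E[[h]]$ that vanishes at
$M=e^{2nh}$ for all large $n$ is zero, as one sees by expanding it in $\log M$ and $h$. So
\eqref{central} gives $aF=B(PF)$. Modulo $h$, the operator $B$ is multiplication by
$M^r+M^{-r}$. Comparing the terms of lowest order in $h$, we find
\begin{equation}\label{pole}
\frac{M^2-M^{-2}}{\Delta(M^4)}\in(M^r+M^{-r})\,E .
\end{equation}

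Let $p$ be a prime divisor of $r$ and $\omega$ a primitive $p$-th root of unity. Then
$\Delta(\omega^2)\ne0$, since otherwise the $p$-th cyclotomic polynomial would divide
$\Delta$ and $p$ would divide $\Delta(1)=1$. So the elements of $E$ can be evaluated at a
point with $M^2=-\omega$. There $M^r+M^{-r}$ vanishes and $M^2-M^{-2}$ does not, which
contradicts \eqref{pole}.
\end{proof}

\end{document}
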